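\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\de}{def}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\spn}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{\Large The Molecular Theorem for Global Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A panel-and-hinge framework in $\R^d$ is made of rigid hyperplanes, some pairs of which are
hinged along their intersections. Let $D=\binom{d+1}{2}$. The molecular theorem of Katoh and
Tanigawa says that a generic framework of this kind on a simple graph $G$ is infinitesimally
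rigid exactly when $(D-1)G$ has $D$ edge-disjoint spanning trees. This rules out other assemblies
of the same panels only if they are close to the given one. We determine, for every $d\ge3$, when
there is no other assembly at all: a generic framework with at least three panels is globally
rigid if and only if $G$ is $2$-connected and $(D-1)G$ has $D$ edge-disjoint spanning trees after
the deletion of any one edge. We also characterize the graphs whose squares are generically
globally rigid in $\R^3$. This proves the molecular global rigidity conjecture of Connelly,
Jord\'an and Whiteley, without its restriction on short cycles.
\end{abstract}

\section{Introduction}

A {\em panel-and-hinge framework} in $\R^d$ assigns a hyperplane, or {\em panel}, to each vertex
of a simple graph $G$. The panels of adjacent vertices are joined along their $(d-2)$-dimensional
intersection, the {\em hinge}. Suppose that each panel is moved by its own isometry and that no
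hinge comes apart. The framework is {\em globally rigid} if the result is always congruent to the
original. Rigidity asks for this only when the isometries are close to the identity, and
infinitesimal rigidity is its linearization. Formal definitions are in Section~\ref{sec:frameworks}.

Put $D=\binom{d+1}{2}$. For a multigraph $H$ and a partition $\cP$ of its vertex set, let
$d_H(\cP)$ count the edges between different classes, and put
\[
\de_H(\cP)=D(|\cP|-1)-(D-1)d_H(\cP),\qquad \de(H)=\max_{\cP}\de_H(\cP).
\]
Let $kH$ be $H$ with every edge taken $k$ times. By the Tutte--Nash-Williams theorem, $\de(H)=0$
means that $(D-1)H$ has $D$ edge-disjoint spanning trees. Tay~\cite{Tay} and Whiteley~\cite{Wh}
showed that this condition characterizes infinitesimal rigidity for full-dimensional bodies joined
by generic hinges. The hinges of a panel are coplanar, hence not generic. The Molecular Conjecture
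of Tay and Whiteley~\cite{TW} predicted that this makes no difference, and Katoh and Tanigawa
proved it. For simple graphs their theorem reads as follows.

\begin{proposition}[\cite{KT}]\label{prop:KT}
The infinitesimal motions of a generic panel-and-hinge framework of a simple graph $G$ in $\R^d$
form a space of dimension $D+\de(G)$.
\end{proposition}

We call $H$ {\em overbraced} if $\de_H(\cP)<0$ whenever $|\cP|\ge2$. Equivalently, $(D-1)H$ has
$D$ edge-disjoint spanning trees and keeps this property when any one edge is deleted; in the
terminology of~\cite{CJW}, $(D-1)H$ is highly $D$-tree-connected. Jord\'an, Kir\'aly and Tanigawa
found the global counterpart of the theorem of Tay and Whiteley.

\begin{proposition}[\cite{JKT}]\label{prop:JKT}
For $d\ge3$, a generic body-and-hinge framework of a multigraph $H$ in $\R^d$ is globally rigid
if and only if $H$ is overbraced.
\end{proposition}

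This paper does the same for the molecular theorem. Our main result, Theorem~\ref{thm:main},
says that {\em for $d\ge3$, a generic panel-and-hinge framework with at least three panels is
globally rigid if and only if its graph is $2$-connected and overbraced.} Thus coplanarity of the
hinges creates just one new obstruction, namely the reflection of part of the framework in the
panel of a cut vertex.

The name of the molecular theorem comes from a second model. A molecule with bond graph $G$, whose
bond lengths and bond angles are fixed, is a bar-and-joint framework in $\R^3$ on the {\em square}
$G^2$, in which vertices at distance at most two in $G$ are adjacent. Global rigidity of $G^2$ means
that these lengths and angles generically determine the shape of the molecule. Connelly, Jord\'an
and Whiteley proposed the following criterion; see also~\cite{JW}.

\begin{conjecture}[\cite{CJW}]\label{conj}
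Let $G$ have minimum degree at least two and no cycle of length at most four. Then $G^2$ is
generically globally rigid in $\R^3$ if and only if $G^2$ is $4$-connected and $G$ is overbraced
(with $D=6$).
\end{conjecture}

Sufficient conditions are known for dense graphs. For instance, Jackson, Jord\'an and
Vill\'anyi~\cite{JJV} proved global rigidity in $\R^3$ for $5$-connected graphs with every edge in a
$K_5$, which covers $5$-connected squares of graphs of minimum degree four. The characterization
problem is listed as open in the recent paper~\cite{CKST}. Theorem~\ref{thm:square} solves it for all
graphs, and in particular proves Conjecture~\ref{conj}. Projective duality identifies the
infinitesimal motions of the two models but not their finite displacements, so the two theorems need
separate proofs. Both criteria can be tested in polynomial time by packing spanning trees.

We use Proposition~\ref{prop:KT} as a tool, and our induction follows the plan of~\cite{KT}: contract
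a subgraph if possible, and otherwise work on a long path of vertices of degree two.
Lemma~\ref{lem:generic} adapts arguments of Connelly~\cite{Con} and of Gortler, Healy and
Thurston~\cite{GHT} to panels. The limit argument of Lemma~\ref{lem:merge} is modelled on one of
Jord\'an and Vill\'anyi~\cite{JV}. The main new step is Lemma~\ref{lem:key}, which shows that a
minimal overbraced framework stays infinitesimally rigid when a suitable panel is replaced by certain
special joints with three degrees of freedom. These are the joints that arise as limits of
non-congruent assemblies.

Section~\ref{sec:frameworks} sets up the frameworks, and Section~\ref{sec:graphs} describes minimal
overbraced graphs. Section~\ref{sec:key} proves the infinitesimal lemma. In Section~\ref{sec:global}
we show that global rigidity is a generic property, state the main theorem and prove necessity.
Sufficiency is proved in Section~\ref{sec:proof}, and squares are treated in Section~\ref{sec:squares}.

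\section{Panel-and-hinge Frameworks}\label{sec:frameworks}

From now on $d\ge3$. Angle brackets denote linear span, and an isometry is said to {\em fix} a set
if it fixes each of its points.

\subsection{Clusters and placements}

The induction requires frameworks in which some panels are welded together. A {\em clustered graph}
$(G,\cC)$ is a simple graph $G=(V,E)$ with a partition $\cC$ of $V$ into {\em clusters}. Edges between
different clusters are {\em cross edges}. They form a multigraph $G/\cC$ on $\cC$, the {\em quotient}.
Adding to $G$ all missing edges inside clusters gives a graph $\widehat G$. An ordinary graph is
regarded as a clustered graph with singleton clusters, and subgraphs inherit the partition.

Let $W$ be the $(d+1)$-dimensional space of affine functions on $\R^d$. A {\em realization} $p$ assigns
a nonconstant $p_v\in W$ to each vertex, so that the panels $\Pi_v=\{p_v=0\}$ of adjacent vertices are
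nonparallel. It is {\em generic} if all coefficients of the $p_v$ are algebraically independent over
$\mathbb Q$. We write $\rho_v$ for the reflection in $\Pi_v$.

A {\em placement} of $(G,\cC,p)$ assigns an isometry $g_X$ of $\R^d$ to each cluster $X$ so that,
writing $g_v=g_X$ for $v\in X$,
\[
g_u=g_v\ \text{ on }\ \Pi_u\cap\Pi_v\qquad\text{for all }uv\in E.
\]
It is {\em trivial} if there is one isometry that agrees with $g_v$ on $\Pi_v$ for every $v$. The
framework is {\em globally rigid} if all its placements are trivial. We may compose all $g_X$ on the
left with one isometry, and we may replace $g_v$ by $g_v\rho_v$ when $\{v\}$ is a cluster. These
{\em normalizations} preserve both placements and their triviality.

\subsection{Infinitesimal motions}

The map $\alpha\wedge\alpha'\mapsto\alpha\nabla\alpha'-\alpha'\nabla\alpha$ identifies $\Lambda^2W$ with
the $D$-dimensional space of infinitesimal isometries of $\R^d$, which we call {\em screws}. The screws
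vanishing on a nonempty flat $\{\alpha_1=\dots=\alpha_k=0\}$ form
$\Lambda^2\spn{\alpha_1,\dots,\alpha_k}$. An {\em infinitesimal motion}, or briefly a {\em motion}, is
therefore an element $S$ of the kernel of
\[
\Phi:(\Lambda^2W)^{\cC}\longrightarrow\bigoplus_{uv\text{ a cross edge}}\Lambda^2W/\spn{p_u\wedge p_v},
\qquad \Phi(S)_{uv}=S(u)-S(v).
\]
Here $S(v)$ is the screw of the cluster of $v$, and the edges are oriented arbitrarily. Constant motions
are {\em trivial}, and the framework is {\em infinitesimally rigid} if there are no others.

\begin{lemma}\label{lem:rank}
If $Q=G/\cC$ is simple and $p$ is generic, then the motions of $(G,\cC,p)$ form a space of dimension at
most $D+\de(Q)$.
\end{lemma}
\begin{proof}
Specialize $p$ to be constant on each cluster and otherwise generic. This cannot decrease
$\dim\ker\Phi$, and Proposition~\ref{prop:KT} then applies to $Q$.
\end{proof}

\begin{lemma}\label{lem:tight}
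Let $(G,\cC,p)$ be infinitesimally rigid, with $t\ge2$ clusters and $e$ cross edges. If
$\de_G(\cC)\ge0$, then $\Phi$ is surjective, $(D-1)e=D(t-1)$, and $t\ge D$.
\end{lemma}
\begin{proof}
The rank of $\Phi$ is $D(t-1)$, and its target has dimension $(D-1)e\le D(t-1)$. Hence equality holds,
and $D-1$ divides $t-1$.
\end{proof}

\subsection{Limits of placements}

We regard isometries as affine maps, denote the identity by $1$, and record two compactness facts.

\begin{description}
\item[(L1)] Let $G/\cC$ be connected, let realizations $p^n$ converge to a realization $p$, and let $g^n$
be a placement of $p^n$. If $g^n_X$ is bounded for one cluster, then the hinge conditions make it bounded
for all clusters. So a subsequence converges to a placement of $p$.
\item[(L2)] Let $g^n$ be placements of one fixed realization, with $g^n_u=1$ for some vertex $u$, and
suppose that $\eta_n=\max_X\|g^n_X-1\|$ is positive and tends to $0$. Along a subsequence the limits
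$S(X)=\lim(g^n_X-1)/\eta_n$ exist. They are screws, they agree on the hinges, and they are not all zero.
So $S$ is a nontrivial motion with $S(u)=0$.
\end{description}

\section{Overbraced Graphs}\label{sec:graphs}

Identifying vertices and deleting the resulting loops keeps a multigraph overbraced. An overbraced
multigraph with at least two vertices is connected and has minimum degree at least two. A cycle is
overbraced exactly when its length is less than $D$; two parallel edges count as a cycle of length two.
Note that $d+1<D$.

A multigraph is {\em critical} if it is minimal, under taking subgraphs, among overbraced multigraphs
with at least two vertices. The next lemma is the analogue of the lemma on long chains in~\cite{KT}.

\begin{lemma}\label{lem:critical}
Let $Q$ be critical. Then $Q$ has no cut vertex. If $Q$ is not a cycle of length at most $d+1$, then the
following hold.
\begin{description}
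\item[(i)] $Q$ contains no cycle of length at most $d+1$.
\item[(ii)] $Q$ has a path $v_0v_1\dots v_d$ with nonadjacent ends whose inner vertices have degree two.
\item[(iii)] The graph $R=Q-\{v_1,\dots,v_{d-1}\}$ satisfies $\de(R)\le D-d-1$. Moreover
$\de_R(\cP)\le0$ if $v_0$ and $v_d$ are in the same class of $\cP$.
\end{description}
\end{lemma}
\begin{proof}
One side of a cut vertex can be obtained by contracting the other side, so it would be a smaller
overbraced subgraph. Minimality also gives (i).

Every multigraph with $(D-1)|E|>D(|V|-1)$ has an overbraced subgraph with at least two vertices. Indeed,
take a minimal nonempty subgraph satisfying this inequality. The inequality fails on each class of a
partition with at least two classes, and subtraction shows that the partition has negative deficiency.
Applying this to $Q$ minus an edge, we obtain
\begin{equation}\label{eq:sparse}
D|V(Q)|-(D-1)|E(Q)|>0.
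\end{equation}
Statement (ii) is clear for a cycle. Otherwise $Q$ has $n\ge1$ vertices of degree at least three, and they
cut $Q$ into $m\ge3n/2$ paths, of lengths $\lambda_1,\dots,\lambda_m$. Inequality (\ref{eq:sparse}) becomes
$\sum_j(D-\lambda_j)<Dn$. So some $\lambda_j$ exceeds $D/3$, and $D/3-(d-1)=(d-2)(d-3)/6\ge0$. Take a
subpath of length $d$. Its ends are nonadjacent by (i).

For (iii), extend a partition $\cP$ of $V(R)$ by the singletons $\{v_1\},\dots,\{v_{d-1}\}$. Since $Q$ is
overbraced, $\de_R(\cP)+D(d-1)-(D-1)d\le-1$, which is the first assertion. For the second, add
$v_1,\dots,v_{d-1}$ to the class of $v_0$ and $v_d$ instead.
\end{proof}

A clustered graph is {\em critical} if its quotient is critical, all its edges are cross edges, and it has
no isolated vertex. If $G/\cC$ is overbraced and $|\cC|\ge2$, then $(G,\cC)$ has a critical subgraph: take
the edges of a critical subgraph of $G/\cC$, together with their ends in $G$.

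\section{Infinitesimal Motions at a Vertex of Degree Two}\label{sec:key}

Let $\{v\}$ be a cluster with exactly two edges $vu$ and $vw$, and let $p$ and $z\in W$ be jointly generic.
We call $v$ {\em flattenable} if every motion $S$ of $G-v$ with
\[
S(w)-S(u)\in p_v\wedge\spn{p_u,p_w,z}
\]
is trivial. We call $v$ {\em splittable} if every motion $S$ of $G-v$ with
\[
S(w)-S(u)\in\Lambda^2\spn{p_u,p_v,p_w}
\]
is trivial. Both spaces have dimension three and contain the two hinge screws at $v$. If $G/\cC$ is simple,
then each property passes from the graph $G/\cC$ to $(G,\cC)$, by the specialization used in
Lemma~\ref{lem:rank}.

\begin{lemma}\label{lem:key}
Let $Q$ be a critical graph with at least three vertices. There is a nonempty set $I$ of vertices of degree
two such that all of them are flattenable and, unless $Q$ is a triangle, at least one is splittable.
\end{lemma}
\begin{proof}
If $Q$ is a cycle of length at most $d+1$, let $I=V(Q)$. Extend the vectors $p_a$, $a\in V(Q)$, to a basis
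of $W$, and specialize $z$ to a basis vector other than $p_u,p_v,p_w$. Then $p_v\wedge z$ and the hinge
screws of $Q$ are distinct basis bivectors, so they are independent. The same holds with $p_u\wedge p_w$ in
place of $p_v\wedge z$, unless $Q$ is a triangle. This settles short cycles.

Otherwise take $v_0,\dots,v_d$ and $R$ from Lemma~\ref{lem:critical}, and let $I=\{v_1,\dots,v_{d-1}\}$.
Write $p_k=p_{v_k}$ and $\ell_k=p_{k-1}\wedge p_k$. Fix a generic realization of $R$ and put
\[
M=\{S(v_d)-S(v_0)\mid S\text{ is a motion of }R\}.
\]
Let $N$ be the space of alternating bilinear forms on $W$ that annihilate $M$. By Proposition~\ref{prop:KT}
we have $\dim M\le\de(R)\le D-d-1$, so $\dim N\ge d+1$.

Let $O$ be the set of $(p_1,\dots,p_{d-1})\in W^{d-1}$ for which $p_0,\dots,p_d$ is a basis of $W$ and
$\ell_1,\dots,\ell_d$ are independent modulo $M$. It is Zariski open. It contains the generic choices,
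because a dependence would give a nontrivial motion of $Q$. For a point of $O$ put
$C=M+\spn{\ell_1,\dots,\ell_d}$, and let $\Sigma\subseteq N$ be the annihilator of $C$. Then
$\dim\Sigma=\dim N-d\ge1$.

Every motion $S$ of $Q-v_i$ has $S(v_{i+1})-S(v_{i-1})\in C$, and $S$ extends to $Q$ if this difference lies
in $\spn{\ell_i,\ell_{i+1}}$. Consequently $v_i$ is splittable if $p_{i-1}\wedge p_{i+1}\notin C$ generically,
and flattenable if $p_i\wedge z\notin C$ generically. In both cases it is enough to find one point of $O$
(and one $z$) with the required property.

\begin{claim}
Some vertex of $I$ is splittable.
\end{claim}
\begin{proof}
Suppose not. Then for each $0\le j\le d-2$ we have, throughout $O$,
\[
p_j\wedge p_{j+2}\equiv\sum_{k=1}^dc_k\ell_k\pmod M .
\]
The coefficients are unique and depend smoothly on the point of $O$. Take $0\ne\sigma\in\Sigma$. For $j\ge1$,
differentiate with respect to $p_j$ in a direction $a\in W$, and then apply $\sigma$. This gives
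\[
\sigma(a,p_{j+2})=c_j\sigma(p_{j-1},a)+c_{j+1}\sigma(a,p_{j+1})\qquad\text{for all }a\in W.
\]
Hence $p_{j+2}\in\ker\sigma+\spn{p_{j-1},p_{j+1}}$ for $1\le j\le d-2$, and by induction
$W=\ker\sigma+\spn{p_0,p_1,p_2}$. But $\sigma$ annihilates $\ell_1$, $\ell_2$ and, by the case $j=0$, also
$p_0\wedge p_2$. So $\sigma=0$, a contradiction.
\end{proof}

It remains to show that each $v_i\in I$ is flattenable. Suppose instead that $p_i\wedge W\subseteq C$
throughout $O$.

\begin{claim}\label{claim:exception}
We have $d\in\{3,4\}$ and $\dim M=D-d-1$. Moreover $M\subseteq L\wedge W$, where $L$ is spanned by $d-2$ of
the two vectors $p_0,p_d$.
\end{claim}
\begin{proof}
Write $p_i\wedge z\equiv\sum_kc_k\ell_k\pmod M$ and differentiate with respect to $p_i$ as above. We find
$z\in\ker\sigma+\spn{p_{i-1},p_{i+1}}$ for all $z\in W$ and $\sigma\in\Sigma$. So every nonzero
$\sigma\in\Sigma$ has rank two and satisfies $\sigma(p_{i-1},p_{i+1})\ne0$; also $p_i\in\ker\sigma$ by
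assumption. It follows that $\dim\Sigma=1$ and $\dim N=d+1$. Thus $\Sigma$ defines a regular map
$\varphi:O\to\mathbb P(N)$.

For $j\in\{0,d\}$ put $\epsilon_j=1$ if $p_j$ is in the kernel of the forms of $\Sigma$ throughout $O$.
Otherwise put $\epsilon_j=0$, and shrink $O$ so that $p_j$ is never in this kernel. Let $L$ be spanned by the
$p_j$ with $\epsilon_j=1$, and put $\epsilon=\epsilon_0+\epsilon_d$. The image of $\varphi$ lies in
$\mathbb P(N_L)$, where $N_L=\{\sigma\in N\mid L\subseteq\ker\sigma\}$. Since $\ell_1$ and $\ell_d$ are
independent modulo $M$, we have $\dim N_L\le d+1-\epsilon$.

Consider the fibre of $\varphi$ over a form $\sigma$ in its image, and let $\bar p_k$ be the class of $p_k$ in
the plane $W/\ker\sigma$. On this fibre $\bar p_i=0$, and any two consecutive $\bar p_k$ are dependent. Fix
which of the $\bar p_k$ vanish, and choose $\bar p_1,\dots,\bar p_{i-1}$ in order. A zero vector contributes no
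parameter. A nonzero vector contributes one if its predecessor is nonzero, and two otherwise. The total is at
most $i-1+\epsilon_0$, out of $2(i-1)$. The same count applies from the other end of the path. So the fibre has
codimension at least
\[
(i-1-\epsilon_0)+2+(d-1-i-\epsilon_d)=d-\epsilon
\]
in $O$, and the image of $\varphi$ has dimension at least $d-\epsilon$. Therefore $\dim N_L=d+1-\epsilon$ and the
image is Zariski dense in $\mathbb P(N_L)$. In particular, all forms in $N_L$ have rank at most two.

Put $n=\dim W/L=d+1-\epsilon$. We have found an $n$-dimensional space of decomposable $2$-forms on an
$n$-dimensional space. In a linear space of decomposable $2$-forms, the corresponding planes of covectors meet
pairwise, so they contain a common line or lie in a common $3$-space. The first alternative allows dimension at
most $n-1$. Hence $n=3$, and $N_L$ consists of all alternating forms on $W/L$. This means that $\epsilon=d-2$ and
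$M\subseteq L\wedge W$.
\end{proof}

We exclude the remaining possibility by doubling $R$. Put $\delta=D-d-1$. Since $(D,\delta)$ is $(6,2)$ or
$(10,5)$,
\begin{equation}\label{eq:delta}
\dim(L\wedge W)=D-3<2\delta\le D.
\end{equation}
Glue two copies of $R$ at $v_0$ and at $v_d$. The resulting graph $R^+$ is simple. A partition $\cP$ of $V(R^+)$
induces partitions $\cP_1,\cP_2$ of the copies. If $v_0$ and $v_d$ are in one class, then
$|\cP|\le|\cP_1|+|\cP_2|-1$, and so $\de_{R^+}(\cP)\le\de_R(\cP_1)+\de_R(\cP_2)\le0$ by
Lemma~\ref{lem:critical}(iii). Otherwise $|\cP|\le|\cP_1|+|\cP_2|-2$, and so $\de_{R^+}(\cP)\le2\delta-D\le0$.
Thus $\de(R^+)=0$.

Extend the realization of the first copy to a generic realization of $R^+$, and let $M'$ be the space defined
like $M$ for the second copy. By genericity, $M'$ is also a $\delta$-dimensional subspace of $L\wedge W$. By
(\ref{eq:delta}), $M\cap M'\ne0$. This yields a nontrivial motion of $R^+$, contrary to Proposition~\ref{prop:KT}.
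\end{proof}

\section{Globally Rigid Panel-and-hinge Realizations}\label{sec:global}

\subsection{Global rigidity is a generic property}

The theorems of~\cite{Con,GHT} concern generic bar-and-joint frameworks and do not apply to panels as they
stand. We carry over their proofs.

Let $(G,\cC)$ have at least three vertices and let $p$ be generic. The {\em body} of a cluster $X$ is $\Pi_v$ if
$X=\{v\}$, and is $\R^d$ otherwise. Let $F$ be the space of families $f=(f_X)$ of affine functions on the bodies
that agree on the hinges, taken modulo common constants. For $f,h\in F$, let $\beta(f,h)$ be the family of
quadratic forms $df_X\,dh_X$ on the direction spaces of the bodies. For $q=(q_1,\dots,q_d)\in F^d$ define
\[
\mu(q)=\sum_i\beta(q_i,q_i),\qquad T(q)=\operatorname{im}d\mu_q=\sum_i\beta(q_i,F),\qquad
K(q)=\{f\in F\mid\beta(f,F)\subseteq T(q)\}.
\]
Note that $q_1,\dots,q_d\in K(q)$. Let $\iota\in F^d$ consist of the coordinate functions of $\R^d$. An element
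$q$ maps each body affinely into $\R^d$, and all these maps are isometric exactly when $\mu(q)=\mu(\iota)$. So $p$
is globally rigid if and only if the fibre of $\mu$ through $\iota$ is a single $O(d)$-orbit.

\begin{lemma}\label{lem:generic}
The framework $(G,\cC,p)$ is globally rigid if and only if $\dim K(\iota)=d$, and in that case it is
infinitesimally rigid. If one generic realization is globally rigid, then all are.
\end{lemma}
\begin{proof}
Put $K=K(\iota)$, $k=\dim K$ and $r=\dim T(\iota)$. These dimensions are computed by linear algebra over the field
generated by the coefficients of $p$. They are thus the same for all generic $p$, and the last assertion follows
from the first.

Global rigidity and the values of $k$ and $r$ are semialgebraic conditions on $p$, defined over $\mathbb Q$. Hence
they are constant in a neighbourhood of the generic point $p$. An element $q$ near $\iota$ maps our framework onto a
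nearby realization $p^q$. Pulling back by $q$ identifies the objects $F$, $\beta$, $\iota$ of $p^q$ with $F$, $\beta$,
$q$. So for all $q$ near $\iota$ we have $\dim T(q)=r$ and $\dim K(q)=k$, and the fibre through $q$ is a single orbit
if and only if $p$ is globally rigid.

Suppose that $k=d$. The Zariski closure of $\mu(F^d)$ is irreducible of dimension $r$. Choose $q$ near $\iota$ so that
$\mu(q)$ is a nonsingular point of it. The tangent space there is $T(q)$. If $\mu(q')=\mu(q)$, then
$T(q')\subseteq T(q)$, so each $q'_i$ lies in $K(q)=\spn{q_1,\dots,q_d}$. Hence $q'=Aq$ for a linear map $A$ that is
isometric on every panel of $p^q$. A quadratic form vanishing on three distinct linear hyperplanes is zero, so $A$ is
orthogonal. Thus $p$ is globally rigid.

Conversely, suppose that $p$ is globally rigid. By the constant rank theorem, for $q$ near $\iota$ the kernel of $d\mu_q$
is the tangent space of the orbit. It has dimension $\binom d2$ and lies in $K(q)^d$. Every motion gives an element of
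$\ker d\mu_\iota$, and a screw is determined by its values on a hyperplane. Hence all motions are trivial.

The image under $\mu$ of a small neighbourhood of $\iota$ is a submanifold. Its second fundamental form sends
$(d\mu_q(a),d\mu_q(b))$ to $2\sum_i\beta(a_i,b_i)$ modulo $T(q)$. The kernel of this form is $d\mu_q(K(q)^d)$, of constant
dimension $\nu=dk-\binom d2$. We use the relative nullity theorem~\cite{CK}: if the kernel of the second fundamental form
of a submanifold of Euclidean space has constant dimension, then it is an integrable distribution whose leaves are open
subsets of affine subspaces. For $q\in K^d$ near $\iota$ we have $T(q)\subseteq T(\iota)$, so $T(q)=T(\iota)$ and $K(q)=K$.
Therefore $\mu$ maps a neighbourhood of $\iota$ in $K^d$ into one leaf. As $\mu$ is polynomial and $\mu(0)=0$, all of
$\mu(K^d)$ lies in a linear space $Y$ of dimension $\nu$.

Assume that $k>d$. The quotient $G/\cC$ is connected, so the homogeneous map $\mu$ vanishes only at $0$ and is proper. The
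linearly dependent tuples of $K^d$ have the closed semialgebraic image $\Delta=\mu(K^{d-1}\times\{0\})$, and
$O(d-1)$-invariance gives
\[
\dim\Delta\le(d-1)k-\tbinom{d-1}2=\nu-(k-d+1)\le\nu-2.
\]
So $\mu$ induces a proper smooth map $(K^d\setminus\mu^{-1}(\Delta))/O(d)\to Y\setminus\Delta$ between $\nu$-dimensional
manifolds, with connected target. The number of preimages of a regular value is therefore constant modulo $2$. The point
$-\mu(\iota)$ has no preimage, because values of $\mu$ are positive semidefinite. On the other hand, $\mu:K^d\to Y$ is a
submersion near $\iota$. So there is a $q\in K^d$ near $\iota$ with $\mu(q)\notin\Delta$, and $\mu(q)$ is a regular value with
exactly one preimage. This contradiction shows that $k=d$.
\end{proof}

We now call $(G,\cC)$ {\em globally rigid} if its generic realizations are.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $d\ge3$ and let $G$ be a simple graph with at least three vertices. A generic panel-and-hinge framework of $G$ in $\R^d$
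is globally rigid if and only if $G$ is $2$-connected and overbraced.
\end{theorem}

The assumption $d\ge3$ is needed: in the plane a triangle of rods is globally rigid but not overbraced. Sufficiency is the
case of singleton clusters in the next statement, which is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:cluster}
Let $(G,\cC)$ have at least three vertices. If $\widehat G$ is $2$-connected and $G/\cC$ is overbraced, then $(G,\cC)$ is
globally rigid.
\end{theorem}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Let $G$ be globally rigid. It is connected. If $v$ were a cut vertex, then applying $\rho_v$ to one component of $G-v$ would
give a nontrivial placement.

Suppose that $\de_G(\cC)\ge0$ for a partition $\cC$ with $t\ge2$ classes and $e$ cross edges. The clustered graph $(G,\cC)$ is
also globally rigid. It is infinitesimally rigid by Lemma~\ref{lem:generic}, so Lemma~\ref{lem:tight} applies. We show that
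$K(\iota)=F$ for this clustered graph.

Let $f,h\in F$. On the body of each cluster $X$ choose an $\R^d$-valued affine vector field $\xi_X$ with
$\sum_idx_i\,d\xi_{X,i}=df_X\,dh_X$. On a hinge between $X$ and $X'$ the right-hand sides agree. So $\xi_X-\xi_{X'}$ preserves
distances within the hinge to first order, and it agrees there with a screw. Since $\Phi$ is surjective, we can add screws to
the $\xi_X$ so that they agree on all hinges. Thus $\beta(f,h)\in T(\iota)$, as required.

Each body carries at least $d$ independent affine functions, and each hinge imposes $d-1$ conditions. Using
$D-1=(d-1)(d+2)/2$ and $t\ge D\ge6$, we get
\[
\dim K(\iota)=\dim F\ge dt-(d-1)e-1=d-1+\frac{d(t-1)}{d+2}>d.
\]
This contradicts Lemma~\ref{lem:generic}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cluster}}\label{sec:proof}

We use induction on the pair $(|\cC|,|V|+|E|)$, ordered lexicographically. The case $|\cC|=1$ is trivial, so assume
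$|\cC|\ge2$. For clustered graphs with at least three vertices we shall use the following observation:
\begin{equation}\label{eq:2conn}
\parbox{0.85\textwidth}{if every vertex is on a cross edge, and the quotient is connected and has no cut vertex, then
$\widehat G$ is $2$-connected.}
\end{equation}
Indeed, after a vertex of a cluster $X$ is deleted, the other clusters remain connected to each other, and every remaining
vertex of $X$ has an edge to one of them.

\subsection{The case where $(G,\cC)$ is not critical}

Take a critical subgraph $(G_0,\cC_0)$. Let $U$ be the union of the clusters of $\cC$ that meet $G_0$, and let $\cC'$ be
obtained by merging them into the single cluster $U$. By (\ref{eq:2conn}) and induction, both $(G_0,\cC_0)$ and $(G,\cC')$ are
globally rigid. The next lemma therefore finishes this case.

\begin{lemma}\label{lem:merge}
If $\widehat G$ is $2$-connected and both $(G_0,\cC_0)$ and $(G,\cC')$ are globally rigid, then so is $(G,\cC)$.
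\end{lemma}
\begin{proof}
A placement of a generic realization of $(G,\cC)$ is trivial on $G_0$. After normalization, each cluster $X\subseteq U$ thus
either has $g_X=1$ or is {\em flipped}: it has at least two vertices, it meets $G_0$ in a single vertex $v$, and $g_X=\rho_v$.
If no cluster is flipped, then $g$ is a placement for $\cC'$ and is trivial.

Fix generic $p_a$ for $a\in U$. Choose a line $\Lambda$ that meets each $\Pi_a$ in a single point $z_a$ and has the following
property. For distinct $a,b\in U$, and for every $\gamma$ of the form $\rho_v$ or $\rho_{v'}\rho_v$ with $v,v'\in U$,
\begin{equation}\label{eq:line}
\|\gamma z_a-z_b\|=\|z_a-z_b\|\quad\text{only if $\gamma$ fixes }\Pi_a\cap\Pi_b.
\end{equation}
Almost every line will do. For if $\gamma$ moves a point $z\in\Pi_a\cap\Pi_b$, then the equation fails at $(z,z)$, so it defines
a proper algebraic subset of $\Pi_a\times\Pi_b$.

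Give the vertices outside $U$ distinct panels containing $\Lambda$. This defines a realization $p$, which is a limit of generic
realizations $p^n$ agreeing with $p$ on $U$. Suppose that $(G,\cC)$ is not globally rigid. By Lemma~\ref{lem:generic}, every $p^n$
has a normalized placement with a flipped cluster. By (L1), so does $p$. Call this placement $g$, and let $X$ be flipped, with
$g_X=\rho_v$.

Take a shortest path in $\widehat G-v$ from $X\setminus\{v\}$ to $U\setminus X$, with ends $a$ and $b$. Its inner vertices are
outside $U$, and its first and last edges belong to $G$. The isometry $\gamma=g_b^{-1}g_a$ is $\rho_v$ or $\rho_{v'}\rho_v$ with
$v'\ne v$, so all its fixed points lie in $\Pi_v$.

If the path is a single edge, then $\gamma$ fixes $\Pi_a\cap\Pi_b$. Otherwise the isometries of all inner vertices agree on
$\Lambda$. They agree with $g_a$ at $z_a$ and with $g_b$ at $z_b$. Hence $\|g_az_a-g_bz_b\|=\|z_a-z_b\|$, and again $\gamma$ fixes
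$\Pi_a\cap\Pi_b$, by (\ref{eq:line}). So $\Pi_a\cap\Pi_b\subseteq\Pi_v$. This is impossible, since $p_a,p_b,p_v$ are linearly
independent.
\end{proof}

\subsection{The case where $(G,\cC)$ is critical}

Let $Q=G/\cC$. Suppose first that $Q$ consists of two parallel edges. The isometries of the two clusters agree on both hinges.
If the two edges of $G$ are disjoint, then these hinges affinely span $\R^d$. If they share a vertex $v$, then $\{v\}$ is a cluster
and the hinges span $\Pi_v$. Either way every placement is trivial.

Suppose next that $G$ is a triangle on $\{1,2,3\}$. Represent $f\in F$ by $f_1,f_2,f_3\in W$ with $f_i-f_j\in\spn{p_i,p_j}$. The three
cyclic differences sum to zero and the $p_i$ are independent, so $f_i-f_j=c_ip_i-c_jp_j$ for some $c_1,c_2,c_3$. Then $f$ is the
restriction of the single affine function $f_1-c_1p_1$. So $\dim F=d$, and Lemma~\ref{lem:generic} applies.

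In all other cases we reduce $G$ at a cluster of degree two. Such a cluster has one or two vertices.

\begin{lemma}\label{lem:reduce}
Let $(G,\cC)$ be critical with $|\cC|\ge3$, and let $(G',\cC')$ be obtained in one of the following ways.
\begin{description}
\item[(i)] $|\cC|\ge4$, the cluster $X=\{v\}$ has exactly the edges $uv,vw$, the vertex $v$ is splittable in $(G,\cC)$, and
$G'=G-v+uw$.
\item[(ii)] The cluster $X=\{s,t\}$ has exactly the edges $us,tw$, the graph $G'$ arises by identifying $s$ and $t$ to a vertex $v$,
and $v$ is flattenable in $(G',\cC')$.
\end{description}
If $(G',\cC')$ is globally rigid, then so is $(G,\cC)$.
\end{lemma}
\begin{proof}
Let a realization $p$ of $G'$ and $z\in W$ be jointly generic. Define generic realizations $p^n$ of $G$, equal to $p$ outside $X$, by
\[
\text{(i)}\quad p^n_v=p_u+p_w+z/n,\qquad\qquad\text{(ii)}\quad p^n_s=p_v,\quad p^n_t=p_v+z/n.
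\]
Suppose that $(G,\cC)$ is not globally rigid. Then each $p^n$ has a nontrivial placement $g^n$. By (L1) we may assume that these converge.
In (i) both hinges of $X$ tend to $\Pi_u\cap\Pi_w$, and in (ii) they tend to the hinges of $v$. So the limit gives a placement of
$(G',\cC',p)$, which is trivial. After normalization we may thus assume that $g^n_u=1$ and $g^n_Y\to1$ for all clusters $Y\ne X$. In (ii),
moreover, $g^n_X$ tends to $1$ or to $\rho_v$.

The two hinges of $X$ in $p^n$ affinely span the body of $X$. Since $g^n$ is nontrivial, it follows that $g^n_Y\ne1$ for some $Y\ne X$.
The realization of $G-X$ does not depend on $n$. So (L2) gives a nontrivial motion $S$ of $G-X$ with $S(u)=0$ and
$S(w)=\lim(g^n_w-1)/\eta_n$. We now locate $S(w)$.

In (i), both hinges of $X$ contain the flat $\{p_u=p_w=z=0\}$, which is nonempty because $d\ge3$. Every $g^n_w$ fixes this flat. Hence
$S(w)\in\Lambda^2\spn{p_u,z,p_w}$. This contradicts splittability, with $z$ in the role of $p_v$.

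In (ii), $g^n_w$ is the product of $g^n_X$ and $(g^n_X)^{-1}g^n_w$, which fix the hinges of $us$ and $tw$ respectively. If $g^n_X\to1$, then
these factors are rotations $\exp(a_n\,p_u\wedge p_v)$ and $\exp(b_n\,p^n_t\wedge p_w)$ with $a_n,b_n\to0$. Thus
\[
g^n_w-1=a_n\,p_u\wedge p_v+b_n\,p_v\wedge p_w+o(|a_n|+|b_n|),
\]
and $S(w)\in p_v\wedge\spn{p_u,p_w}$, as the two bivectors are independent.

If $g^n_X\to\rho_v$, then for large $n$ the factors are reflections in hyperplanes $\{\alpha_n=0\}$ and $\{\alpha'_n=0\}$ through the hinges.
Both functions lie in $W_0=\spn{p_u,p_v,p_w,z}$, and we can scale them so that they tend to $p_v$. Then $g^n_w=\exp(s_n)$, where $s_n$ is a
multiple of $\alpha_n\wedge\alpha'_n$ and $s_n\to0$. The spaces $\alpha_n\wedge W_0$ converge to $p_v\wedge W_0$, so
$S(w)=\lim s_n/\eta_n\in p_v\wedge W_0$. In both cases we contradict flattenability.
\end{proof}

Now take the set $I$ of Lemma~\ref{lem:key} for $Q$. If some cluster in $I$ has two vertices, apply reduction (ii). The quotient remains $Q$,
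so the new vertex is flattenable. Otherwise all clusters in $I$ are singletons. Then $Q$ is not a triangle, since for a triangle we took
$I=V(Q)$, and $G$ is not a triangle. So some member of $I$ is splittable, and we apply reduction (i). The new quotient arises from $Q$ by
contracting an edge at a vertex of degree two, so it is overbraced and has no cut vertex.

In both cases $(G',\cC')$ is globally rigid by (\ref{eq:2conn}) and induction. Lemma~\ref{lem:reduce} completes the proof of
Theorem~\ref{thm:cluster}, and hence of Theorem~\ref{thm:main}.\qed

\section{Squares of Graphs}\label{sec:squares}

In this section $d=3$ and $D=6$. Global rigidity of a graph now has its usual bar-and-joint meaning: the edge lengths of a generic
configuration in $\R^3$ determine it up to congruence. On at most four vertices only complete graphs have this property.

\begin{theorem}\label{thm:square}
Let $G$ be a connected simple graph with at least five vertices, and let $G^\circ$ be obtained by deleting its vertices of degree one. Then
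$G^2$ is globally rigid in $\R^3$ if and only if $G^2$ is $4$-connected and $G^\circ$ is overbraced.
\end{theorem}

\subsection{Bar-and-joint frameworks}

A pair of vertices is {\em linked} in a graph if every infinitesimal motion of a generic bar-and-joint framework preserves their distance
to first order. We use the following known results.

\begin{proposition}\label{prop:bar}
Let $\Gamma$ be a graph.
\begin{description}
\item[(i)] {\rm(\cite{Hen,GHT})} If $\Gamma$ is globally rigid in $\R^3$ and has at least five vertices, then it is $4$-connected. Its generic
frameworks are infinitesimally rigid and have an equilibrium stress matrix with $4$-dimensional kernel.
\item[(ii)] {\rm(\cite{CW})} If some framework of $\Gamma$ spanning $\R^3$ is both infinitesimally rigid and globally rigid, then $\Gamma$ is
globally rigid.
\item[(iii)] {\rm(\cite{JV}; stated in this form in \cite[Section~2.2]{Vil})} Suppose that $x,y\in U$ are linked in $\Gamma[U]$, and that
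$\Gamma$ has an $x$--$y$ path with no inner vertex in $U$. If $\Gamma+xy$ is globally rigid, then so is $\Gamma$.
\end{description}
\end{proposition}

For a clustered graph $(G,\cC)$ let $N[X]$ consist of $X$ and its neighbours in $G$. Let $\Gamma(G,\cC)$ be the union of the complete graphs
on the sets $N[X]$, $X\in\cC$. With singleton clusters this is $G^2$.

We now take $W=\R^4$ and let $p_v$ be the homogeneous coordinate vector of the point of $v$. We often write just $v$ for $p_v$. In Pl\"ucker
coordinates the screws again form $\Lambda^2W$. Those vanishing at two points $u,v$ are the multiples of $u\wedge v$. If $u$ and $v$ move
with screws $S$ and $S'$, then their distance is preserved to first order exactly when $S-S'\perp u\wedge v$, where $\perp$ refers to the
exterior product pairing. Motions of $(G,\cC,p)$ are defined by the same map $\Phi$ as before. Lemmas~\ref{lem:rank} and~\ref{lem:tight}
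concern only this map, so they remain valid.

A {\em small separator} is a set of at most three vertices whose deletion disconnects a graph.

\begin{lemma}\label{lem:cliques}
Let $\Gamma$ have no small separator, and let $A,B$ be cliques sharing at least three vertices. If making $A\cup B$ a clique gives a globally
rigid graph, then $\Gamma$ is globally rigid.
\end{lemma}
\begin{proof}
Let $T$ consist of three common vertices. For nonadjacent $x\in A$ and $y\in B$, the set $U=T\cup\{x,y\}$ induces $K_5$ minus an edge, in which
$x,y$ are linked. There is an $x$--$y$ path avoiding $T$. So Proposition~\ref{prop:bar}(iii) lets us add the missing edges one at a time.
\end{proof}

\begin{lemma}\label{lem:separator}
If every vertex of $G$ is on a cross edge and $G/\cC$ is $2$-connected, then $\Gamma(G,\cC)$ has no small separator.
\end{lemma}
\begin{proof}
Suppose that deleting $T$ splits the other vertices into nonempty sets $V_1,V_2$ with no edge between them. Let $\cC_i$ consist of the clusters
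$X$ for which $N[X]$ meets $V_i$. These two families are disjoint, and each has at least two members. By Menger's theorem the quotient has two
disjoint paths from $\cC_1$ to $\cC_2$. On each path choose an edge from some $X\in\cC_1$ to some $Y\notin\cC_1$. Its ends in $G$ lie in
$N[X]\cap N[Y]\subseteq T$. Hence $|T|\ge4$.
\end{proof}

\subsection{Necessity}

Let $G^2$ be globally rigid. It is $4$-connected by Proposition~\ref{prop:bar}(i). Suppose that $G^\circ$ has a partition into $t\ge2$ classes with
nonnegative deficiency. Adding each vertex of degree one to the class of its neighbour gives a partition $\cC$ with $\de_G(\cC)\ge0$ and
$|N[X]|\ge3$ for all $X$. The graph $\Gamma=\Gamma(G,\cC)$ contains $G^2$, so it is globally rigid, and it is infinitesimally rigid at a generic $p$.

A nontrivial motion of $(G,\cC,p)$ would induce one of $(\Gamma,p)$, since a screw is determined by its values at three noncollinear points. So
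Lemma~\ref{lem:tight} applies: $\Phi$ is surjective, $t\ge6$, and there are $e=6(t-1)/5$ cross edges.

Consider a vector of first-order changes of the edge lengths of $\Gamma$ which, on each clique $N[X]$, is induced by some velocities $\xi_X$. For a
cross edge $uv$ between $X$ and $Y$, the difference $\xi_X-\xi_Y$ preserves the length of $uv$, so it agrees with a screw at $u$ and $v$. By
surjectivity of $\Phi$ we can add screws to the $\xi_X$ so that they agree at the ends of all cross edges. They then define velocities on $V$ that
induce the whole vector. Taking orthogonal complements, we see that every equilibrium stress of $(\Gamma,p)$ is a sum of equilibrium stresses of
the cliques $N[X]$.

Consequently every equilibrium stress matrix annihilates all functions on $V$ that are affine on each $N[X]$. These form a space of dimension at
least $3t-2e=3+3(t-1)/5\ge6$, contrary to Proposition~\ref{prop:bar}(i).

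\subsection{Sufficiency}

Form a cluster from each vertex of $G^\circ$ and its neighbours of degree one. Then $\Gamma(G,\cC)=G^2$ and $G/\cC=G^\circ$. So the following lemma
completes the proof of Theorem~\ref{thm:square}.

\begin{lemma}
If $G/\cC$ is overbraced and $\Gamma=\Gamma(G,\cC)$ has no small separator, then $\Gamma$ is globally rigid in $\R^3$.
\end{lemma}
\begin{proof}
We use the induction order of Section~\ref{sec:proof}. If $|\cC|=1$, then $\Gamma$ is complete. It is also complete if $(G,\cC)$ is critical with two
or three clusters.

Suppose that $(G,\cC)$ is not critical, and take a critical subgraph $(G_0,\cC_0)$. By the preceding remark, Lemma~\ref{lem:separator} and induction,
the subgraph $\Gamma(G_0,\cC_0)$ of $\Gamma$ is globally rigid. We may therefore make $V(G_0)$ a clique. If a cluster $X$ meets $G_0$, then $N[X]$
contains two edges of $G_0$, and so at least three of its vertices. By Lemma~\ref{lem:cliques} we may unite all these sets $N[X]$ into one clique. The
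result is $\Gamma(G,\cC')$, where $\cC'$ merges the clusters meeting $G_0$. It is globally rigid by induction.

Now let $(G,\cC)$ be critical with at least four clusters. By Lemma~\ref{lem:critical}, the quotient $Q$ has a path $XABY$ in which $A$ and $B$ have
degree two, and $X,Y$ are adjacent only if $Q$ is a $4$-cycle. Let the edges of this path be $xa_1$, $a_2b_1$ and $b_2y$. Thus $A=\{a_1,a_2\}$ and
$B=\{b_1,b_2\}$, where $a_1=a_2$ and $b_1=b_2$ are allowed. For a generic configuration of $R=G-(A\cup B)$ put
\[
M=\{S(Y)-S(X)\mid S\text{ is a motion of the clustered graph }R\}.
\]
If $Q$ is a $4$-cycle, then $\dim M=1$. Otherwise $\dim M\le2$ by Lemmas~\ref{lem:rank} and~\ref{lem:critical}. A motion of $R$ with $S(X)=S(Y)$ extends
to a generic realization of $(G,\cC)$, so it is trivial.

\medskip\noindent{\bf Case 1: $M\perp x\wedge y$.}
An infinitesimal motion of a generic framework of $\Gamma-(A\cup B)$ is given by a screw on each clique, so it comes from a motion of $R$. Hence $x,y$ are
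linked in $\Gamma-(A\cup B)$. Using the path $xa_2y$ of $\Gamma$, we may add $xy$ by Proposition~\ref{prop:bar}(iii). Then $\{x,a_2,b_1,y\}$ is a clique
sharing three vertices with each of $N[A]$ and $N[B]$. By Lemma~\ref{lem:cliques} we may make $N[A\cup B]$ a clique. This merges $A$ and $B$, and induction
applies.

\medskip\noindent{\bf Case 2: some $m\in M$ has $m\wedge x\wedge y\ne0$.}
Here $x\wedge y\notin M$. For a $4$-cycle this holds because $M=\spn m$. Otherwise it holds because $R+xy$ has a simple overbraced quotient, and so has only
trivial motions. We claim that
\begin{equation}\label{eq:pencil}
M\cap\spn{x\wedge c,\ y\wedge c}^\perp=0\qquad\text{for a generic point }c.
\end{equation}
For $n\in M$ consider the linear forms $\phi_n(c)=n\wedge x\wedge c$ and $\psi_n(c)=n\wedge y\wedge c$. Evaluation at $x$ and $y$ shows that $\phi_m$ and
$\psi_m$ are independent. This proves (\ref{eq:pencil}) if $\dim M=1$. If $m,n$ is a basis of $M$ and (\ref{eq:pencil}) fails, then
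$\phi_n\psi_m=\psi_n\phi_m$ identically. By unique factorization, $(\phi_n,\psi_n)=\lambda(\phi_m,\psi_m)$ for a scalar $\lambda$. Then $n-\lambda m$ has zero
product with both $x$ and $y$, so it is a nonzero multiple of $x\wedge y$. This contradiction proves (\ref{eq:pencil}).

We finish by constructing a framework to which Proposition~\ref{prop:bar}(ii) applies. As in the familiar argument for $1$-extensions (see~\cite{Con}), we
make three points collinear.

Suppose first that $A=\{a\}$ and $B=\{b\}$. Let $G'=G-a+xb$, with the inherited partition $\cC'$. By Lemma~\ref{lem:separator} and induction, $\Gamma(G',\cC')$
is globally rigid. Take a generic configuration of it and put $a$ at the midpoint of $x$ and $b$. In any framework of $\Gamma$ with the same edge lengths, the
triangle $N[A]$ keeps $a$ at the midpoint. Therefore $N[X]\cup\{b\}$ and $N[B]\cup\{x\}$ keep their shapes. So all edge lengths of $\Gamma(G',\cC')$ are
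preserved, and our framework is globally rigid.

The cliques $N[Z]$ with $Z\ne A,B$ cover $V$. Each is in generic position, since none contains both $a$ and $b$. So an infinitesimal motion of the framework
comes from a motion $S$ of $R$. The bars $xb$ and $ay$ give $S(Y)-S(X)\perp x\wedge a,\ y\wedge a$. By (\ref{eq:pencil}) with $c=a$, we get $S(X)=S(Y)$. Thus
the framework is infinitesimally rigid.

In the remaining case we may assume by symmetry that $a_1\ne a_2$. Let $G'=G-a_1+xa_2$. Again $\Gamma(G',\cC')$ is globally rigid by induction. Take a generic
configuration of it and put $a_1$ at the midpoint of $x$ and $a_2$. The clique $N[A]$ keeps $a_1$ at the midpoint, so $N[X]\cup\{a_2\}$ keeps its shape. As
before, the framework is globally rigid.

The cliques $N[Z]$ with $Z\ne A$ cover $V$, and each is in generic position. So an infinitesimal motion is given by screws $S(Z)$ with $S(Y)-S(X)\in M$ and
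$S(Y)-S(B)\in\spn{b_2\wedge y}$. The bars $xa_2$, $xb_1$ and $a_1b_1$ span $J=\Lambda^2\spn{x,a_2,b_1}$, so $S(B)-S(X)\in J^\perp=J$. It suffices to show that the
sum $M+J+\spn{b_2\wedge y}$ is direct, for then $S(X)=S(B)=S(Y)$.

This is an open condition, so we may specialize $b_1=b_2=c$. Then $J+\spn{c\wedge y}$ is the $4$-dimensional space $\spn{x\wedge c,\ a_2\wedge c}^\perp$. It meets
$M$ trivially for generic $a_2$ and $c$, because by (\ref{eq:pencil}) the latter space does so for $a_2=y$. Hence the framework is infinitesimally rigid, and the
proof is complete.
\end{proof}

\end{document}
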